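# Two Variables and Any Number of Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of finite satisfiability for two-variable logic over every finite collection of linear orders and successor relations. Bednarczyk, Kojelis and Szymański recently did this for two underlying orders, and we settle the remaining cases. First, with any number of successors and no order, the problem is NExpTime-complete, which improves the 2ExpSpace bound of Jeż, Michaliszyn and Witkowski. Second, with one order and any number $q\ge2$ of successors, it is equivalent to reachability in Petri nets. Third, with two orders and the successor of a third, it is undecidable. Both upper bounds also hold with counting quantifiers, and both rest on one combinatorial theorem about simultaneous Hamiltonian cycles.

## 1 Introduction

**Two-variable logic.** Finite satisfiability is NExpTime-complete for the two-variable fragment FO² of first-order logic [9] and for its extension C² by counting quantifiers [17]. Much work has gone into adding *distinguished* symbols: linear orders $\le_i$ and their successor relations $S_i$. We write FO²[O] and C²[O] when O is the set of distinguished symbols available. A successor $S_i\in\mathrm O$ is *foreign* if ${\le_i}\notin\mathrm O$.

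**Two dimensions.** Bednarczyk, Kojelis and Szymański [1] completed the classification for $\mathrm O\subseteq\{\le_1,S_1,\le_2,S_2\}$, building on [3, 8, 12, 13, 15, 19, 20]. They showed that FO²[$\le_1,S_2$] is NExpTime-complete, and that FO²[$\le_1,\le_2$] and FO²[$\le_1,S_1,\le_2$] are ExpSpace-complete. They conjectured that three or more successors are decidable.

**More dimensions.** Three orders are undecidable [11]. Jeż, Michaliszyn and Witkowski [10] proved the conjecture on successors by signed counting. They obtain a 2ExpSpace bound and models of triply exponential size, for FO² without any order. The unrestricted satisfiability problem is treated in [14].

**Our motivation.** Three gaps remain.

- For three or more successors, the complexity lies between NExpTime and 2ExpSpace. With counting, we know of no decidability result.
- For one order and two or more foreign successors, we know of no upper bound.
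- The same is true of two orders and one foreign successor.

**Table 1.** Finite satisfiability. New results are marked ★. "Vass-complete" means equivalent, under elementary reductions, to reachability in Petri nets, which is Ackermann-complete [5].

| Orders | Successors | FO² | C² |
|---|---|---|---|
| 0 | at most 2 | NExpTime-complete [3, 8] | NExpTime-complete [3] |
| 0 | 3 or more | NExpTime-complete ★ (was: in 2ExpSpace [10]) | NExpTime-complete ★ |
| 1 | at most 1 | NExpTime-complete [1, 15, 20] | Vass-complete ★ (known if not foreign [4]) |
| 1 | 2 or more | Vass-complete ★ (known for $\le_1,S_1,S_2$ [13, 20]) | Vass-complete ★ |
| 2 | at most 1, not foreign | ExpSpace-complete [1] | undecidable [4] |
| 2 | $S_1$ and $S_2$ | undecidable [12] | undecidable [4] |
| 2 | some foreign | undecidable ★ | undecidable [4] |
| 3 or more | any | undecidable [11] | undecidable [4] |

**Our results.** We close all three gaps.

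1. C² with any number of successors is NExpTime-complete, even if this number is part of the input, and has models of doubly exponential size (Theorem 5.1).
2. C² with one order and any number of successors reduces to Petri net reachability (Theorem 6.1).
3. FO²[$\le_1,\le_2,S_3$] is undecidable, already with unary auxiliary predicates (Theorem 7.1).

Together with the cited results, these give the following.

**Theorem 1.1.** *Table 1 gives the complexity of finite satisfiability of* FO²[O] *and* C²[O] *for every finite* O. *The entries for* FO² *hold both for unary and for arbitrary auxiliary symbols.*

**Techniques and their origins.** Different successors may share edges, so an exchange of edges that merges two cycles of one successor can split another successor. Our main tool, Theorem 4.1, says that if a set of local pieces can be assembled correctly at all, then *any* cycle-free partial assembly can be completed after undoing boundedly many joins. Its proof sets aside gadgets for later repairs, in the spirit of the absorbing method [18].

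The translation from logic in Section 3 combines known ideas: royal courts [1, 9, 15], message types and colourings [17], and local descriptions very close to the profiles of [10]. Sweeping an order with counters goes back to [2, 4, 13]. Encoding Post's problem by two interleavings follows [12].

**Organisation.** Sections 2 and 3 turn sentences into a gluing problem, which Section 4 studies. Sections 5–7 prove the three results, and Section 8 concludes.

## 2 Preliminaries

**Structures and types.** Structures are finite and non-empty. They interpret each $\le_i$ as a linear order and each $S_i$ as a directed Hamiltonian path, which is the successor of $\le_i$ if that symbol is present. The axiom
$$\forall x\forall y\,(S_i(x,y)\to x\le_j y)\tag{1}$$
forces $S_i$ to be the successor of $\le_j$, so for upper bounds we may treat all successors as foreign.

Atomic 1-types and 2-types are as usual, and $\beta^{-1}$ is the 2-type $\beta$ with $x$ and $y$ exchanged. In C², auxiliary predicates are unary or binary, and numbers are written in binary. In FO², constants and higher arities are allowed, as they can be removed in nondeterministic polynomial time [1, §2].

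**Normal form.** The usual renaming of subformulae [17, Lem. 1] gives the following.

**Fact 2.1.** *From a* C²*-sentence $\varphi$ one can compute in polynomial time a sentence*
$$\psi=\forall x\forall y\,\chi\ \wedge\ \bigwedge_h\forall x\,\exists^{=C_h}y\,(F_h(x,y)\wedge x\ne y),$$
*with $\chi$ quantifier-free, $F_h$ binary predicates and $C_h\ge1$, such that $\psi$ implies $\varphi$ and every model of $\varphi$ with more than $\max_hC_h$ elements expands to a model of $\psi$.*

Smaller models can be guessed directly, so we work with $\psi$ and with models of at least two elements. Its successors are $S_1,\dots,S_k$, where we may assume $1\le k\le|\psi|$. "Exponential" means $2^{|\psi|^{O(1)}}$.

**Networks.** The numbers $1,\dots,k$ are called *strands*. Let $\Sigma$ be a finite set of *sorts* with a fixed-point-free involution $\tau\mapsto\bar\tau$. Each sort has disjoint sets of strands $\mathrm{in}(\tau)$ and $\mathrm{out}(\tau)$, with $\mathrm{in}(\bar\tau)=\mathrm{out}(\tau)$. It *carries* the strands in $I(\tau)=\mathrm{in}(\tau)\cup\mathrm{out}(\tau)$.

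A *network* is a finite set of *ports*, each with a sort, together with a set of *$i$-links* for every strand $i$. The $i$-links form a perfect matching between the ports with $i\in\mathrm{in}$ and the ports with $i\in\mathrm{out}$. We write $\sqcup$ for disjoint union.

Neighbours, distances and components refer to the graph of all links, which has degree at most $k$. A *star* consists of a port, its *centre*, and the neighbours of that port. We often use two facts:

- At most $(k+1)^3$ ports lie within distance 3 of a given port.
- Stars whose centres are at distance at least 4 are disjoint, and no link joins them.

**Gluings.** A *$\tau$-pair* consists of a port of sort $\tau$ and a port of sort $\bar\tau$. A *gluing* is a set of disjoint such pairs, of any sorts. The $i$-links and the glued pairs carrying $i$ form disjoint paths and *$i$-cycles*.

A gluing $\gamma$ of $Q$ is *acyclic* if there are no $i$-cycles for any $i$. We can then *contract* it: $Q/\gamma$ is the network on the unglued ports whose links are these paths. Adding a pair to $\gamma$ closes a cycle exactly when its ports are neighbours in $Q/\gamma$.

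A *solution* is a gluing of all ports with at most one $i$-cycle for each $i$. An acyclic $\gamma$ extends to a solution of $Q$ if and only if $Q/\gamma$ is solvable.

## 3 Blueprints: From Sentences to Networks

In this section $\psi$ uses at most one order $\le$.

In a 2-type, $x$ *needs* $y$ if the type contains some $F_h(x,y)$, $S_i(x,y)$ or $S_i(y,x)$. The type is *mutual* if each variable needs the other, *silent* if neither does, and *one-way* otherwise. An element of a model needs at most $\Delta=2k+\sum_hC_h$ others. A 2-type is *legal* if the two-element structure it describes satisfies $\forall x\forall y\,\chi$, has no $S_i$-loops or $S_i$-cycles, and is linearly ordered by $\le$, if present.

**Tiles.** We fix an exponential set of colours, large enough for the proof below, and use two kinds of sorts.

- An *ordinary* sort is a triple $(\beta,c,c')$ of a legal mutual 2-type and two distinct colours. Its complement is $(\beta^{-1},c',c)$. We put $i\in\mathrm{out}$ if $S_i(x,y)\in\beta$, and $i\in\mathrm{in}$ if $S_i(y,x)\in\beta$. We call $c'$ the *far colour*.
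- For each $i$, the *terminal* sorts are $\mathrm{end}_i$, with $\mathrm{out}=\{i\}$ and $\mathrm{in}=\emptyset$, and its complement.

A *tile* is a network with exactly one link of each strand, labelled by a 1-type and a colour $c$. Its ordinary ports have sorts $(\beta,c,c')$, where $\beta$ gives $x$ the tile's 1-type, and their far colours are pairwise distinct.

**Definition 3.1.** A *blueprint* consists of a set $V$ of tiles, a subset $W$ of *royal* tiles, and a legal 2-type $\beta(v,w)$ matching the 1-types of $v$ and $w$, for all $v\in V$ and $w\in W\setminus\{v\}$. We require:

- **(B1)** The colour of a royal tile is used by no other tile. Each terminal sort occurs on exactly one tile, which is royal. For royal $w\neq w'$ we have $\beta(w',w)=\beta(w,w')^{-1}$.
- **(B2)** A tile $v$ has a port whose far colour is that of $w$ if and only if $\beta(v,w)$ is mutual, and this port then has 2-type $\beta(v,w)$. If $v\notin W$ and $\beta(v,w)$ is not mutual, then $y$ does not need $x$ in it.
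- **(B3)** For all $v$ and $h$, the atom $F_h(x,y)$ occurs exactly $C_h$ times among the 2-types of the ordinary ports of $v$ and the non-mutual types $\beta(v,w)$.
- **(B4)** For any two non-royal tiles, equal or not, some legal silent 2-type matches their 1-types.

A tile of a blueprint thus has at most $\Delta$ ports. We identify a multiset or word of tiles with their disjoint union, and call it *proper* if every royal tile occurs exactly once.

**Adding the order.** If $\le$ is present, an ordinary sort *points right* if its 2-type contains $x\le y$, and *left* otherwise. The blueprint also chooses which of the two terminal sorts of each strand points right; the other points left. A solution of a word is *ordered* if every right-pointing port is glued to a port of a later tile.

A proper word is *admissible* if two conditions hold. First, an occurrence of $v$ precedes a royal $w\ne v$ exactly when $\beta(v,w)$ contains $x\le y$. Second, whenever a non-royal $u$ precedes a non-royal $v$, some legal silent 2-type containing $x\le y$ matches their 1-types. An automaton that remembers the set of tiles read so far recognises the admissible words.

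**Lemma 3.2.**

*(a) If $\le$ is absent, $\psi$ has a model if and only if some blueprint with exponentially many tiles has a solvable proper multiset.*

*(b) If $\le$ is present, $\psi$ has a model if and only if some blueprint with doubly exponentially many tiles has an admissible word with an ordered solution.*

*In both cases, a solution with $n$ tiles gives a model with $n$ elements.*

*Proof.* **From solutions to models.** The elements are the occurrences of tiles. The colours ensure that an ordinary glued pair joins two distinct elements, and that no two such pairs join the same elements. We give these elements the 2-type of the port.

Pairs of elements with a royal member get the type $\beta(v,w)$. By (B1) and (B2), the two rules agree where both apply, and every mutual $\beta(v,w)$ belongs to a glued pair. All other pairs get legal silent types, which in case (b) we choose to follow the word.

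Now $\chi$ holds everywhere, and $\le$ is the order of the word. By (B2), an element needs only the elements glued to it and some royal ones, so (B3) gives the counting conjuncts. Finally, the $i$-cycle visits every tile once and contains exactly one terminal pair. Hence $S_i$ is a Hamiltonian path.

**The court.** Conversely, take a model, and order it arbitrarily if $\le$ is absent. Put $K=2\Delta+1$. Let $W_0$ consist of the $K$ leftmost and $K$ rightmost realisations of each 1-type (all of them, if there are fewer) and the endpoints of all $S_i$. Let $W_1$ consist of $W_0$ and the elements it needs, and let $W$ arise from $W_1$ in the same way. The size of $W$ is exponential.

Suppose that $a\notin W_1$ needs $b\notin W_0$ one-way, say with $a<b$. The $K$ rightmost realisations of the 1-type of $b$ lie to the right of $b$, and one of them, $e$, is not needed by $a$. Nor does $e$ need $a$, since $a\notin W_1$. We exchange the 2-types of $(a,b)$ and $(a,e)$. Neither contains a successor edge, so the result is a model in which only the needs of $a$ have changed. Repeating this, we ensure that every element needed one-way lies in $W$.

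Next, let $a\le b$ lie outside $W$. Consider the $K$ leftmost realisations of the 1-type of $a$ and the $K$ rightmost realisations of that of $b$. They form $K^2$ increasing pairs, of which at most $2K\Delta<K^2$ are not silent. This provides all the silent types required.

**Reading off tiles.** Give the members of $W$ private colours. Colour the other elements greedily with $\Delta^2+1$ further colours, so that elements joined by a path of one or two mutual pairs get different colours.

The tile of an element has one port for each of its mutual pairs, and a terminal port for each missing predecessor or successor. The types $\beta(v,w)$ and the directions of the terminals come from the model. Identifying tiles with identical data, including the $\beta(v,w)$, gives a blueprint as in (b), and the model itself supplies the solution.

**Few tiles.** For (a), associate a 0/1-vector with each non-royal tile. It has one coordinate for each sort carrying no strand, set if the tile has such a port. It also has one coordinate for each possible set of at most $2k$ strand-carrying sorts, set if this is the tile's set. The dimension $d$ is exponential. Multisets with the same sum of vectors are isomorphic as networks.

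By [6, Thm. 1], a non-negative integer combination of vectors from $\{0,1\}^d$ can be rewritten as such a combination of at most $2d\log_2(4d)$ of them. So we may discard all but exponentially many non-royal tiles. ∎

## 4 Switches: A Proximity Theorem

**Theorem 4.1.** *There is $D=|\Sigma|^2\cdot2^{O(k\log(k+1))}$ with the following property. If $Q$ is a solvable network and $\gamma$ is an acyclic gluing of $Q$, then some solution of $Q$ contains all but at most $D$ pairs of $\gamma$.*

We first study *one-sort* networks. These consist of a set $Y$ of ports of sort $\tau$ and an equally large set $X$ of ports of sort $\bar\tau$. The links of $i\in I(\tau)$ form a bijection $\rho_i\colon Y\to X$, and a solution is a bijection $\pi\colon X\to Y$ for which every $\pi\rho_i$ is a single cycle. Let $d(i,j)$ be the number of ports in $Y$ at which $\rho_i$ and $\rho_j$ differ. Their inverses differ at equally many ports of $X$.

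**Parity.** Call the network *even* if all $\rho_i^{-1}\rho_j$ are even permutations. Equivalently, under any gluing of all ports, the numbers of cycles of the strands in $I(\tau)$ have the same parity. So solvable networks are even, and contraction preserves evenness.

**Clusters.** Consider a partition of $I(\tau)$ into *clusters*. Let $E$ be the set of ports in $Y$ at which two strands of the same cluster differ, and let $s=|E|$. Put $c_0=9(k+1)^6$. The partition is *separated* if $d(i,j)\ge c_0(s+1)$ for all $i,j$ in different clusters. A cluster is *solvable* if the network becomes solvable when the other strands are ignored.

We observe:

> (∗) Solvability of a cluster depends only on its links at $E$. Contracting an acyclic gluing that avoids $E$ and its neighbours changes neither $E$ nor the links at $E$.

Indeed, for a fixed cluster, the remaining links form *wires*: pairs of ports linked by all its strands. A wire can be inserted into a solution or removed from it, and wires alone can be glued into a ring. For the second claim, the strands of a cluster leave a port of $Y\setminus E$ together, and they stay together because no glued port lies in $E$.

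**Lemma 4.2.** *An even one-sort network with a separated partition into solvable clusters is solvable.*

*Proof.* We may assume that there are at least two clusters. Put $r=2k(s+1)$.

**Choosing stars.** We shall choose at most $8k^3(s+1)$ stars, one after another. Each is centred at a port, on a prescribed side, where two prescribed strands from different clusters differ. Each centre is at distance at least 4 from $E$ and from the earlier centres. This excludes fewer than $c_0(s+1)$ ports, so the choice is always possible. Strands of the same cluster agree at every centre.

**Building switches.** A *fan-out* starts with a centre in $Y$, its *root*. Follow all strands from the root. As long as two strands from different clusters arrive at the same port of $X$, glue this port to a new centre in $Y$ at which they differ. With at most $k$ stars, we make each cluster arrive at an unglued port of its own. A *fan-in* is the same construction with $X$ and $Y$ exchanged.

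For a cluster $G$, take two fan-outs with roots $y_1,y_2$ and two fan-ins with roots $x_1,x_2$. Glue their cluster ports so that $G$ runs from $y_1$ to $x_2$ and from $y_2$ to $x_1$, while every other cluster runs from $y_1$ to $x_1$ and from $y_2$ to $x_2$. This is a *$G$-switch*. We build $r$ of them for each cluster.

The resulting gluing is acyclic. To see this, list the fan-out stars in order of creation, followed by the fan-in stars in reverse order. A link between glued ports stays inside one star, and every glued pair leads from $X$ in an earlier star to $Y$ in a later one.

After contraction, the four roots of each switch form a component. We call the rest of the network the *remainder*. It has at least two ports on each side, since $|Y|\ge c_0(s+1)$ and the stars contain at most $8k^3(k+1)(s+1)$ ports.

**Shrinking the remainder.** While the remainder has more than $k(s+1)+1$ ports on each side, pick $y\notin E$ in it. Glue $y$ to a port $x$ of the remainder that is a neighbour of neither $y$ nor $E$, and contract.

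From now on, $X$ and $Y$ denote the sides of the final remainder, so $2\le|X|\le k(s+1)+1$. Its clusters are solvable by (∗). It is even, because the whole network is even and each cluster has an even number of switches.

**Steering.** Let $\pi_G$ be a solution of the remainder for the cluster $G$, and let $\pi$ be one of these solutions. Since the remainder is even, $\pi_G=\pi g_G$ for an even permutation $g_G$ of $X$. Write $g_G$ as a product of exactly $r$ transpositions.

Start with the gluing $\pi$. To *insert* a $G$-switch at $x,x'\in X$, glue $x,x'$ to $y_1,y_2$, and glue $x_1,x_2$ to the former partners of $x,x'$. For the strands of $G$, this composes the induced bijection $X\to Y$ with the transposition $(x\,x')$. For the other strands it changes nothing. We insert all switches so that each cluster $G$ sees $\pi_G$, and obtain a solution. ∎

**Lemma 4.3.** *There is $f=2^{O(k\log(k+1))}$ such that the following hold for every solvable one-sort network.*

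*(a) There is a set $R$ of at most $f$ ports such that every acyclic gluing avoiding $R$ extends to a solution.*

*(b) Let $J\subseteq I(\tau)$, with $d(i,j)>f$ for all $i\in J$ and $j\in I(\tau)\setminus J$. Let $g$ be an even permutation of $Y$ moving at most four ports. Then the network stays solvable when $\rho_i$ is replaced by $\rho_ig$ for all $i\in J$.*

*Proof.* The case $I(\tau)=\emptyset$ is trivial. Put $t_0=0$, $t_{h+1}=c_0(kt_h+1)$ and $f=(k+1)^3t_k+4$.

**A separated partition.** In any one-sort network, join strands $i,j$ if $d(i,j)\le t_h$, and take connected components. These partitions coarsen as $h$ grows, so for some $h<k$ the partitions for $h$ and $h+1$ coincide. Summing $d$ over a spanning forest gives $s\le kt_h$. Strands in different clusters satisfy $d(i,j)>t_{h+1}\ge c_0(s+1)$. So this partition is separated, and $c_0(s+1)\le t_k$.

**Part (a).** For each two strands from different clusters, choose $c_0(s+1)$ ports of $Y$ at which they differ. Let $R$ consist of these ports, the set $E$, and all their neighbours. Then $|R|\le f$. Contracting an acyclic gluing that avoids $R$ keeps the network even. By (∗) and the choice of $R$, it also keeps the partition separated and the clusters solvable. Lemma 4.2 applies.

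**Part (b).** Take the above partition for the modified network. There $d(i,j)>t_k$ for all $i\in J$ and $j\notin J$, so $J$ is a union of clusters. Up to renaming $Y$ by $g$, each cluster has the same links as in the original network, and is therefore solvable. The modified network is even, so Lemma 4.2 applies again. ∎

Let $\pi$ be a solution of an arbitrary network $Q$ that has ports of sort $\tau$. For $i\in I(\tau)$, the $\tau$-pairs cut the $i$-cycle into arcs. Taking these arcs as links gives a solvable one-sort network $Q^\pi_\tau$. Any solution of $Q^\pi_\tau$ may replace the $\tau$-pairs of $\pi$.

*Proof of Theorem 4.1.* Put $\sigma=|\Sigma|/2$. Suppose first that $\gamma$ consists of $\tau$-pairs for a single $\tau$.

**Preparing the other sorts.** We maintain a solution $\pi$ and an acyclic gluing $\gamma'\supseteq\gamma$, initially equal to $\gamma$. We treat the other complementary pairs of sorts $\{\tau',\bar\tau'\}$ in turn.

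Take $R$ from Lemma 4.3(a) for $Q^\pi_{\tau'}$. Let $\delta$ be a maximal gluing by $\tau'$-pairs that avoids $R$, is acyclic in $Q^\pi_{\tau'}$, and keeps $\gamma'\cup\delta$ acyclic in $Q$. Each of the two acyclicity conditions forbids at most $k$ partners for a port. Hence $\delta$ leaves at most $f+2k$ ports of sort $\tau'$ unglued.

Extend $\delta$ to a solution of $Q^\pi_{\tau'}$ and let this replace the $\tau'$-pairs of $\pi$. Then add $\delta$ to $\gamma'$.

**Installing $\gamma$.** At the end, let $\pi'$ be $\pi$ without its $\tau$-pairs. At most $\sigma(f+2k)$ pairs of $\pi'$ lie outside $\gamma'$. Since $\gamma'$ is acyclic, every cycle of $\gamma\cup\pi'$ contains one of these pairs. So there are at most $k\sigma(f+2k)$ such cycles.

Delete from $\gamma$ one pair on each cycle that meets $\gamma$. What is left is acyclic in $Q^\pi_\tau$. By Lemma 4.3(a), it extends to a solution after at most $f$ further deletions. In total we lose at most $D_1=k\sigma(f+2k)+f$ pairs.

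**Several sorts.** For general $\gamma$, apply this to its pairs of the first sort and contract the retained ones. The resulting network is solvable, and the pairs of $\gamma$ of the other sorts are still acyclic in it. Continuing sort by sort proves the theorem with $D=\sigma D_1$. ∎

## 5 No Order, Many Successors: A NExpTime Upper Bound

**Theorem 5.1.** *Finite satisfiability of* C²[$S_1,\dots,S_k$] *and of* FO²[$S_1,\dots,S_k$] *is* NExpTime*-complete, with $k$ fixed or part of the input. Every finitely satisfiable sentence has a model of doubly exponential size.*

Fix a blueprint as in Lemma 3.2(a), and let $m$ be the total number of ports on its tiles. Put $L=m+k|\Sigma|+2D$, which is exponential. We write multisets of tiles as vectors $n=(n_v)_{v\in V}$.

The *imbalance* of a network is the sum, over all pairs $\{\tau,\bar\tau\}$, of the absolute difference between the numbers of ports of the two sorts. It is zero for solvable networks, and contraction preserves it. We observe:

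> (†) Let $n$ be solvable, and let $|n'_v-\lambda n_v|\le1$ for some real $\lambda$ and all $v$. Then a maximal acyclic gluing of $n'$ leaves at most $L-2D$ ports unglued.

Indeed, $n'$ has imbalance at most $m$. By maximality, if ports of both sorts $\tau$ and $\bar\tau$ remain, then at most $k$ of each remain.

**Lemma 5.2.** *A smallest solvable proper multiset has doubly exponential size.*

*Proof.* Let $n$ be such a multiset. List its royal tiles first. Then list the other occurrences by increasing key, where the $j$-th copy of $v$ has key $j/n_v$. We consider the prefixes that contain all royal tiles. Each satisfies the hypothesis of (†), with $\lambda$ its largest key, or $0$ if it has none.

Choose maximal acyclic gluings $\gamma_j$ of these prefixes, each extending the previous one. By Theorem 4.1, some solution $\pi$ contains all but $D$ pairs of the last one. Let $P_j$ be the $j$-th prefix contracted by $\gamma_j\cap\pi$. It has at most $L$ ports, and its union with the remaining tiles is solvable.

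If $P_j$ and $P_l$ were isomorphic for some $j<l$, we could delete the tiles between them and keep a solvable proper multiset. So the $P_j$ are pairwise non-isomorphic. There are only doubly exponentially many networks with at most $L$ ports. ∎

Such a multiset is too large to write down, so we compress its solution. A *program* is a list of networks. Each arises by contracting an acyclic gluing in a disjoint union of at most two copies of earlier networks and some distinct tiles. A program *computes* the multiset of tiles used in its last network. If that network is solvable, then so is the multiset.

**Lemma 5.3.** *Let $n$ be solvable, with all $n_v<2^H$. Then $n$ is computed by a program of length at most $(D+2)(H+1)$ whose networks have at most $L$ ports and whose last network is solvable.*

*Proof.* **Doubling.** Let $Z_H$ be empty. For $h=H-1,\dots,0$, take two copies of $Z_{h+1}$ and one copy of each tile $v$ for which bit $h$ of $n_v$ is set. Contract a maximal acyclic gluing, and call the result $Z_h$. It uses $\lfloor n_v/2^h\rfloor$ copies of $v$, so by (†) it has at most $L-2D$ ports.

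**Repairing.** Unfold this program into a binary tree of height $H$. The gluings at its nodes together form an acyclic gluing of $n$. By Theorem 4.1, this gluing extends to a solution once we omit at most $D$ pairs.

Mark the root, the nodes at which a pair is omitted, and their ancestors. There are at most $DH+1$ marked nodes. Give each of them its own line in the program, in which the omitted pairs stay unglued. Unmarked nodes keep using the $Z_h$. Each network gains at most $2D$ ports, and the network at the root is solvable. ∎

*Proof of Theorem 5.1.* By Lemma 5.2, we may take $H$ exponential. Guess a blueprint, a program as in Lemma 5.3, and a solution of its last network. Check all three, compute the multiplicities in binary, and check that every royal tile occurs once. This takes exponential time, and it is correct by Lemma 3.2(a).

The size bound follows from Lemmas 3.2 and 5.2. Hardness holds already for FO² with unary predicates only [7]. ∎

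## 6 One Order, Many Successors: A Reduction to Petri Nets

**Theorem 6.1.** *Let* O *consist of one order and any number of successors. Finite satisfiability of* C²[O] *is* Vass*-complete. So is that of* FO²[O]*, provided that there are at least two successors.*

We read a word of tiles from left to right and remember the contracted network of the prefix. Its components may be arbitrarily large. We show that they can be broken into bounded pieces, which then serve as tokens.

Call networks $P$ and $P'$ *equivalent* if they have equally many ports of each sort and, for every network $N$, the union $P\sqcup N$ is solvable exactly when $P'\sqcup N$ is. Equivalence is preserved by disjoint unions.

Let $J\subseteq I(\tau)$, and let $g$ be an even permutation of the ports of sort $\tau$ that moves at most four of them. The corresponding *twist* gives each such port $y$ the $i$-link that $g(y)$ had, for all $i\in J$. Let $d_\tau(i,j)$ count the ports of sort $\tau$ whose $i$-link and $j$-link lead to different ports.

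**Lemma 6.2.** *There is $T$, elementary in $|\Sigma|$ and $k$, with the following property. If $d_\tau(i,j)\ge T$ for all $i\in J$ and $j\in I(\tau)\setminus J$, then every twist for $\tau$ and $J$ yields an equivalent network.*

*Proof.* Put $M=2|\Sigma|k^2(f+D+1)$ and $T=(|\Sigma|+1)^{2|\Sigma|}(k+1)^3M+4$. A twist lowers each $d_\tau(i,j)$ by at most 4 and is undone by another twist. Adding $N$ does not lower $d_\tau(i,j)$. So it suffices to show that twisting preserves the solvability of any network $Q$ in which these values are at least $T-4$.

**Itineraries.** Fix a solution of $Q$, and strands $i\in J$ and $j\in I(\tau)\setminus J$. From a port $y$ of sort $\tau$, follow the $i$-cycle, link first, up to the first port of sort $\bar\tau$. Record the sorts at which the successive links end. Whenever two links end in the same sort, delete the links after the first, up to and including the second.

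The result is the *$i$-itinerary* of $y$. It has length at most $|\Sigma|$ and keeps the first link. The walks from different ports $y$ are disjoint.

Among the ports counted by $d_\tau(i,j)$, at least $(k+1)^3M$ share both their $i$-itinerary and their $j$-itinerary. Hence every step of these two itineraries is realised by at least that many links of the respective strand.

**Forks.** A *fork* for $(i,j)$ starts with one such port $y$ as a centre. For every later step of either itinerary, choose a link realising it. Take the starting port of that link as a new centre, and glue it to the end of the previous link.

Build $f+D+1$ forks for each $(i,j)$. This needs at most $M$ centres, so we can keep all of them at pairwise distance at least 4. The glued pairs form a forest on the stars, and no link joins two stars. So the gluing is acyclic. It contains no $\tau$-pair, and in each fork the strands $i$ and $j$ lead from $y$ to different ports of sort $\bar\tau$.

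**Twisting.** By Theorem 4.1, some solution $\pi$ contains all pairs of at least $f+1$ forks for each $(i,j)$. Thus $d(i,j)>f$ in $Q^\pi_\tau$. The twist replaces $\rho_i$ by $\rho_ig$ for $i\in J$ and does not affect the other strands. By Lemma 4.3(b), a new choice of $\tau$-pairs solves the twisted network. ∎

**Lemma 6.3.** *There is $B$, elementary in $|\Sigma|$ and $k$, such that from any network one can compute, in elementary time, an equivalent network whose components have at most $B$ ports.*

*Proof.* It suffices to split any network $P$ with more than $B$ ports into two non-empty parts, and then to recurse.

**A balanced set.** A *bundle* is the non-empty set of all links between two given ports. Its *kind* consists of the two sorts, which are distinct, and the set of strands involved. The *profile* of a port consists of its sort and the kinds of its bundles.

Count the ports of $P$ by profile. The resulting vector satisfies one linear equation per kind: the bundles of that kind have equally many ends of either sort. Let there be $p$ profiles and $q$ kinds. By [16], a non-negative integer solution of $q$ homogeneous equations in $p$ unknowns with coefficients in $\{-1,0,1\}$ is a sum of such solutions of 1-norm at most $\eta=(p+1)^q$.

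Put $\mu=T+4k\eta(\eta+1)$ and $B=\eta\mu(\eta+1)^p$. As $P$ has more than $B$ ports, some non-zero summand $z$ occurs at least $\mu$ times. Let $Z$ be a set of ports with profile vector $z$. At most $k\eta$ kinds occur at $Z$, and each of them has at least $\mu$ bundles in $P$.

**Cutting it off.** Consider one of these kinds, with sorts $\tau,\tau'$ and strands $J$. Its bundles have equally many $\tau$-ends and $\tau'$-ends in $Z$. So at most $\eta$ transpositions of their $\tau$-ends make each bundle lie entirely inside or entirely outside $Z$. If the number of transpositions is odd, add one between two bundles outside $Z$. Perform the transpositions two at a time, as twists for $\tau$ and $J$. Do this for every kind occurring at $Z$.

Altogether, these twists change the links of at most $4k\eta(\eta+1)$ ports. So at every stage, at least $T$ of the $\tau$-ends of the current kind still have all their original links. At each of them, the strands of $J$ lead to one port and all other strands lead elsewhere. Thus Lemma 6.2 applies to every twist. In the resulting equivalent network, no link leaves $Z$. ∎

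*Proof of Theorem 6.1.* Hardness for C² with one order is shown in [4]. Hardness for FO²[$\le_1,S_1,S_2$] is shown in [13, Thm. 15], and it transfers to foreign successors by axiom (1).

For the upper bound, we build a Petri net with control states for each blueprint of Lemma 3.2(b). An initial nondeterministic choice combines these elementarily many nets.

**The net.** The places are the isomorphism types of non-empty networks with at most $B$ ports, all pointing right. A marking stands for the disjoint union of its tokens. The control runs the automaton for admissible words. There are two kinds of transitions.

- To read a tile $v$ other than the last, remove at most $\Delta$ tokens. Glue all left-pointing ports of $v$ acyclically to ports of these tokens, and contract. Apply Lemma 6.3, and add the resulting components as tokens.
- To read the last tile $v$, which must have no right-pointing ports, remove at most $\Delta$ tokens whose union with $v$ is solvable.

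The net starts with the empty marking and must end with it. It can be computed in elementary time.

**Correctness.** Let $P$ have only right-pointing ports, and let $\mathbf u$ be a non-empty word. Say that $P$ *completes* $\mathbf u$ if $P\sqcup\mathbf u$ has an ordered solution, with $P$ placed first. We claim that, ignoring the control, the net can read $\mathbf u$ from the marking $P$ to the empty marking if and only if $P$ completes $\mathbf u$. We use induction on $|\mathbf u|$. For a single tile the claim is immediate.

Let $\mathbf u=v\mathbf u'$. An ordered solution glues all left-pointing ports of $v$ to $P$. This partial gluing $\gamma$ is acyclic, because every strand must also visit $\mathbf u'$. So $P$ completes $\mathbf u$ if and only if $P_1=(P\sqcup v)/\gamma$ completes $\mathbf u'$ for some such $\gamma$.

It remains to see that we may replace $P_1$ by an equivalent network. Since $P_1$ has links of every strand, the pairs of a solution that lie inside $\mathbf u'$ form an acyclic gluing. Hence $P_1$ completes $\mathbf u'$ if and only if $P_1\sqcup(\mathbf u'/\delta)$ is solvable for some acyclic $\delta$ that glues every right-pointing port of $\mathbf u'$ to a later tile. Indeed, all ports of $\mathbf u'/\delta$ point left, so any solution of this union is automatically ordered. This condition is invariant under equivalence, which proves the claim.

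Taking $P$ empty and applying Lemma 3.2(b) finishes the proof. ∎

## 7 Two Orders, One Foreign Successor: Undecidability

With two orders, the successor of one of them keeps the logic in ExpSpace [1]. A foreign successor, however, can follow the first order on one part of the domain and the second order on another.

**Theorem 7.1.** *Finite satisfiability of* FO²[$\le_1,\le_2,S_3$] *is undecidable, even if all auxiliary predicates are unary.*

*Proof.* We reduce from Post's correspondence problem for pairs $(u_j,v_j)$ of non-empty words.

**The sentence.** Unary predicates partition the domain into sets $U,V,U',V'$, and give each element a letter and a bit. We say that $a$ *sees* $b$ if $a<_1b$ and $b<_2a$. The sentence states the following.

1. The path $S_3$ first runs through a non-empty sequence of blocks, each spelling some $u_j$ in $U$ and then $v_j$ in $V$. It then runs through a sequence of pairs, each consisting of an element of $U'$ and an element of $V'$ with the same letter. Within each of the four sets, the bits alternate along the path.
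2. The $S_3$-edges inside $U\cup V$ increase in $\le_1$, and those inside $U'\cup V'$ increase in $\le_2$. On each of the four sets, the two orders agree.
3. Every element of $U$ sees some element of $U'$, and every element of $U'$ is seen by some element of $U$. Whenever $a\in U$ sees $a'\in U'$, they have the same letter and the same bit. The same holds for $V$ and $V'$.

Condition 1 is a regular property of the path, so it can be expressed by labelling the elements with the run of an automaton. The other conditions are two-variable statements as they stand.

**From models to solutions.** By condition 2, the orders $\le_1,\le_2$ and the path all order each of the four sets in the same way. The elements of $U'$ seen by a given $a\in U$ therefore form an interval. They all have the same bit, so there is exactly one. By symmetry, seeing is a bijection from $U$ to $U'$.

This bijection is increasing. Otherwise, some $a<b$ would see $a'$ and $b'$ respectively, with $b'<a'$. Then $a<_1b<_1b'$ and $b'<_2a'<_2a$, so $a$ would see $b'$ as well.

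Thus $U$ and $U'$ spell the same word, and so do $V$ and $V'$. By condition 1, $U'$ and $V'$ also spell the same word. Hence the sequence of blocks solves the instance.

**From solutions to models.** Suppose a solution spells a word of length $n$. Take elements $a_l\in U$, $a'_l\in U'$, $b_l\in V$ and $b'_l\in V'$ for $l\le n$, each carrying the $l$-th letter and the parity of $l$.

In $\le_1$, arrange the $a_l$ and $b_l$ block by block, and put each primed element directly after its unprimed partner. Let $\le_2$ be the order $a'_1,a_1,b'_1,b_1,a'_2,a_2,\dots$. Let $S_3$ traverse $U\cup V$ along $\le_1$ and then $U'\cup V'$ along $\le_2$. Then $a_l$ sees only $a'_l$ in $U'$, and $b_l$ sees only $b'_l$ in $V'$. All three conditions hold. ∎

## 8 Conclusions

Theorems 5.1, 6.1 and 7.1 supply the starred entries of Table 1, which proves Theorem 1.1. With counting, the answer depends only on the number of orders: none gives NExpTime, one gives Petri net reachability, and two give undecidability.

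Two natural questions lie beyond our results. The first is whether Theorem 4.1 has an analogue for forests, which would extend [3] from two forests to any number. The second concerns possibly infinite structures, where [14] leaves FO² with many successors between NExpTime and 2NExpTime.
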